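\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\ii}{\mathrm{i}}

\title{Hankel determinant and Pfaffian solutions to the Gale--Robinson recurrences and the Laurent property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Hu and Xin solved the Somos-4 and Somos-5 recurrences by Hankel determinants whose entries are Laurent polynomials given by a convolution recursion. We obtain solutions of this kind for all Gale--Robinson recurrences, with arbitrary initial values. In the three-term case, each term is a monomial times one minor of a generalized Hankel matrix, and this matrix is coefficientwise totally positive. In the four-term case, each term is a monomial times the sum of all minors of a generalized Hankel matrix. This sum is a Pfaffian, so we obtain explicit Pfaffian solutions to Somos-6 and Somos-7. We also prove that, for generic parameters, a recurrence with four distinct terms has no solution by single Hankel determinants with Laurent polynomial entries.
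\end{abstract}

\section{Introduction}

A recurrence has the Laurent property if all its terms are Laurent polynomials in the initial values. The property is common among discrete integrable systems, and is usually proved by cluster algebra methods \cite{FZ} or by combinatorial models \cite{BPW,CS,Speyer}. Chang, Hu and Xin \cite{CHX}, extending \cite{Xin}, showed that for Somos-4 and Somos-5 it can be read off from an explicit solution. They wrote the terms as Hankel determinants, with entries generated from the initial values by a convolution recursion.

Hone \cite{Hone} rederived and extended the Somos-4 formula by means of continued fractions on hyperelliptic curves. In genus two his determinants satisfy Somos-8 relations, and give Somos-6 sequences only in a special case. Hone, Roberts and Vanhaecke \cite{HRV} found a second formula for Somos-5. Svinin \cite{Svinin} carried their method over to a family containing one three-term Gale--Robinson recurrence of each odd order at least five. Chang and Liu \cite{CL} treated bilateral Somos-4 and Somos-5 sequences. For the general Somos-6 recurrence there is a sigma function solution, due to Fedorov and Hone \cite{FH}. Li \cite{Li} raised the problem of finding explicit Pfaffian solutions to Somos-6 and Somos-7, which to our knowledge has remained open.

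In this paper we solve the whole Gale--Robinson family
\begin{equation}\label{GR}
S_nS_{n+N}=\alpha S_{n+p}S_{n+N-p}+\beta S_{n+q}S_{n+N-q}+\gamma S_{n+r}S_{n+N-r},\qquad N=p+q+r,
\end{equation}
where $p,q,r$ are any positive integers. Somos-6 and Somos-7 correspond to $(p,q,r)=(1,2,3)$ and $(1,2,4)$. Putting $\beta=0$ gives all three-term Gale--Robinson recurrences, among them Somos-4 for $(1,1,2)$ and Somos-5 for $(1,1,3)$.

We treat two cases in parallel:
\[
\text{three-term: }\ \beta=0,\ \kappa=1,\ \varepsilon=0;\qquad\quad
\text{four-term: }\ \kappa=\sqrt{-\alpha\beta/\gamma},\ \varepsilon=1.
\]
Apart from the condition $\beta=0$ in the first case, $\alpha,\beta,\gamma,S_0,\dots,S_{N-1}$ are indeterminates. Each $S_n$ is then a subtraction-free expression, and so is nonzero. Our formulae specialize to all nonzero complex values of these indeterminates for which no $S_n$ vanishes. Put
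\begin{equation}\label{weights}
\mu=\frac{\alpha}{\kappa},\quad \nu=\frac{\beta}{\gamma\kappa},\quad
w_m=\frac{S_mS_{m+p+q}}{\kappa S_{m+p}S_{m+q}},\quad
u_m=\frac{S_{m+p}S_{m+r}}{S_mS_{m+p+r}},\quad
v_m=\frac{\gamma S_{m+q}S_{m+r}}{S_mS_{m+q+r}}.
\end{equation}
In both cases $\mu\nu=-\varepsilon$. Write $f(k)$ for the coefficient of $x^k$ in a power series $f$, with $f(k)=0$ for $k<0$, and $\langle m\rangle$ for the remainder of $m$ modulo $p$. Define power series $\psi_0,\dots,\psi_{N-1}$ and $z_0,\dots,z_{p-1}$ by
\begin{subequations}\label{rec}
\begin{align}
\psi_m&=1+\varepsilon x\psi_{m+q} &&(0\le m<p),\label{ra}\\
\psi_{m+p}&=w_m(\psi_m+x\psi_{m+p+q})-\varepsilon x\psi_{m+q} &&(0\le m<r),\label{rb}\\
z_m&=v_m\psi_{m+r}+\mu x\psi_{m+q+r}+(\nu v_m-\varepsilon)x\phi_{m+q} &&(0\le m<p),\label{rc}\\
\psi_{m+p+r}&=u_m(\mu\psi_{m+r}+\phi_{m+p})+\nu\phi_m &&(0\le m<q),\label{rd}
\end{align}
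where $\phi_m$ abbreviates the convolution
\begin{equation}\label{re}
\phi_m=\sum_{k\ge0}\psi_m(k)\,x^k\,z_{\langle m+qk\rangle}.
\end{equation}
\end{subequations}
This is an explicit recursion. Once all coefficients of degree less than $k$ are known, those of degree $k$ are found in the order
\begin{equation}\label{order}
\psi_0,\dots,\psi_{p+r-1},\quad z_0,\dots,z_{p-1},\quad \psi_{p+r},\dots,\psi_{N-1}.
\end{equation}
No division occurs, and every $w_m,u_m,v_m$ appearing in \eqref{rec} is a Laurent monomial in the initial values.

The entries of our matrices are given by $h_m=0$ for $m<0$ and
\begin{equation}\label{hdef}
\sum_{k\ge0}h_{m+qk}\,x^k=\frac{1-\varepsilon x}{1+\varepsilon x}\,(\psi_{m+p}-\varepsilon\psi_m)\qquad(0\le m<q).
\end{equation}
Finally, define Laurent monomials $M_n$ in $\kappa,S_0,\dots,S_{p+q-1}$ by
\[
M_n=S_n\quad(0\le n<p+q),\qquad M_nM_{n+p+q}=\kappa M_{n+p}M_{n+q}\quad(n\ge0).
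\]

In the three-term case the solution is a single determinant.

\begin{theorem}\label{thm3}
Let $\beta=0$. If $n=t(p+q)+l$ with $t\ge0$ and $0\le l<p+q$, then
\[
S_n=M_n\det(h_{l+pi+qj})_{0\le i,j\le t-1}.
\]
Moreover, for every $l\ge0$, all minors of the infinite matrix $(h_{l+pi+qj})_{i,j\ge0}$ belong to $\mathbb Z_{\ge0}[\alpha,\gamma,S_0^{\pm1},\dots,S_{N-1}^{\pm1}]$.
\end{theorem}

For $p=q$ these are ordinary Hankel determinants. The second assertion contains the positive Laurent property of $S_n$, known from \cite{BPW,Speyer}. It was observed in \cite{CHX} that the determinants given there do not seem to imply this property.

For a finite matrix $H$, let $\Sigma(H)$ be the sum of all its minors of all orders, the empty minor being $1$.

\begin{theorem}\label{thm4}
In the four-term case we have, for all $n\ge0$,
\[
S_n=M_n\,\Sigma\bigl((h_{n-pi-qj})_{1\le i,j\le n}\bigr)=M_n\Pf(P_n).
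\]
Here $P_n$ is the skew-symmetric matrix with rows and columns ordered $1,\dots,n,n^*,\dots,1^*$, whose $(i,j^*)$ entry is $1+(-1)^{i+j}h_{n-pi-qj}$ and whose other entries above the diagonal are $1$.
\end{theorem}

This answers Li's question, and gives a new proof of the Laurent property of \eqref{GR}, first established in \cite{FZ}. Since \eqref{GR} is reversible, both theorems also give the terms of negative index, on reversing the initial values.

One might hope to replace the sum in Theorem \ref{thm4} by one Hankel determinant. This is impossible, even if roots of the parameters are allowed or the sequence is split into arithmetic progressions, as is done in \cite{CHX}. Let $\mathbb K$ be an algebraic closure of $\mathbb Q(\alpha,\beta,\gamma)$ and let $\mathcal R=\mathbb K[S_0^{\pm1},\dots,S_{N-1}^{\pm1}]$.

\begin{theorem}\label{thmno}
Consider the four-term case with $p,q,r$ distinct.
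\begin{enumerate}
\item[(i)] If $n\ge N$ and $1\le d\le n$, then $S_{n-d},S_n,S_{n+d}$ are not unit multiples of three consecutive leading principal minors of any symmetric matrix over $\mathcal R$.
\item[(ii)] There are no integers $a,b\ge1$, $n_0$ and elements $g_0,g_1,\dots$ of $\mathcal R$ such that $S_{n_0+t(a+b)+l}$ is a unit multiple of $\det(g_{l+ai+bj})_{0\le i,j\le t-1}$ for all $0\le l<a+b$ and all large $t$.
\end{enumerate}
\end{theorem}

In Section 2 we evaluate determinants and sums of minors attached to a linear difference equation with arbitrary coefficients. We then construct a B\"acklund transformation of that equation when its coefficients come from \eqref{GR}. Theorems \ref{thm3} and \ref{thm4} are proved in Section 3, and Theorem \ref{thmno} in Section 4.

\section{Preliminaries}

\subsection{A linear equation and its Hankel matrices}

In this subsection $w_0,w_1,\dots$ are arbitrary elements of a field and $\varepsilon\in\{0,1\}$. Consider sequences $(\psi_m)_{m\ge0}$ of power series such that
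\begin{equation}\label{lin}
\psi_{m+p}=w_m(\psi_m+x\psi_{m+p+q})-\varepsilon x\psi_{m+q}\qquad\text{for all }m\ge0.
\end{equation}
The \emph{boundary data} of a solution are the series $\psi_m-\varepsilon x\psi_{m+q}$, $0\le m<p$. Any boundary data determine exactly one solution, because $\psi_m(k)$ is found by induction on $k$ and then on $m$. The solution whose boundary data are all $1$ will be called \emph{fundamental}.

\begin{lemma}\label{super}
Let $\psi$ be the fundamental solution. The solution $\phi$ with boundary data $z_0,\dots,z_{p-1}$ is given by \eqref{re} for all $m\ge0$.
\end{lemma}

\begin{proof}
For $0\le s<p$, let $\psi^s_m$ be the sum of the terms $\psi_m(k)x^k$ with $\langle m+qk\rangle=s$. Equation \eqref{lin} and the boundary conditions only relate coefficients with the same value of $\langle m+qk\rangle$. Hence $\psi^s$ is a solution, with boundary data $1$ for $m=s$ and $0$ otherwise. By uniqueness, $\phi=\sum_s z_s\psi^s$.
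\end{proof}

We shall use the Lindstr\"om--Gessel--Viennot lemma \cite{Lind,GV} in the following form. In a weighted acyclic digraph, form the matrix of total path weights from $t$ given vertices to $t$ others. Its determinant is the sum of the weights of the vertex-disjoint families of $t$ paths joining the two sets, each taken with the sign of its permutation.

Put
\[
\Lambda_n=\{(i,j):i,j\ge1,\ pi+qj\le n\},\qquad
\Pi_n=\prod_{(i,j)\in\Lambda_n}w_{n-pi-qj}.
\]
We regard $(i,j)$ as a square cell in column $i$ and row $j$, with columns numbered \emph{from right to left} and rows from top to bottom. Its \emph{level} is $n-pi-qj$. Thus the level increases by $p$ one cell to the right, and by $q$ one cell up.

In the next two lemmas, $\psi$ is the fundamental solution and $h_m$ is defined from it by \eqref{hdef}. The first is a variant of the standard path evaluation of Hankel determinants; compare \cite{Viennot,PSZ}.

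\begin{lemma}\label{det}
If $\varepsilon=0$ and $t=\lfloor n/(p+q)\rfloor$, then $\det(h_{n-pi-qj})_{1\le i,j\le t}=\Pi_n$.
\end{lemma}

\begin{proof}
Consider paths of cells in $\Lambda_n$ moving right or down, where each visited cell of level $m$ has weight $w_m$. We have
\[
\psi_{m+p}(k)=w_m\bigl(\psi_m(k)+\psi_{m+p+q}(k-1)\bigr),
\]
and $\psi_m=1$ for $m<p$. By induction, $\psi_{m+p}(k)$ is the total weight of the paths that end at a given cell of level $m$ and start at the leftmost cell $k$ rows higher. The bottom cell of a column has level less than $q$. So for $i,j\le t$, the total weight from the leftmost cell of row $j$ to the bottom cell of column $i$ is $h_{n-pi-qj}$.

Each such path passes through a diagonal cell $(s,s)$ with $\max(i,j)\le s\le t$. In a disjoint family of $t$ paths, the numbers $i$, $j$ and $s$ each run through $1,\dots,t$. This forces $i=j=s$ for every path. The only disjoint family therefore consists of the hooks with corners $(s,s)$, and these partition $\Lambda_n$.
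\end{proof}

\begin{lemma}\label{sum}
If $\varepsilon=1$, then $\Sigma\bigl((h_{n-pi-qj})_{1\le i,j\le n}\bigr)=\Pi_n$.
\end{lemma}

\begin{proof}
\textit{Step 1: a first order system.} For $m=-1,-2,\dots$ put $w_m=1$ and $\psi_m=1+x\psi_{m+q}$. Then $\psi_m=1+x\psi_{m+q}$ for all $m<p$, which implies \eqref{lin} for negative $m$ as well. Define
\[
X_m=\frac{1-x}{1+x}(\psi_{m+p}-\psi_m),\qquad Y_m=\frac{1-x}{1+x}(\psi_m+x\psi_{m+q}).
\]
Since $Y_m+xX_{m+q}=\frac{1-x}{1+x}(\psi_m+x\psi_{m+p+q})$, equation \eqref{lin} gives, for all $m\in\mathbb Z$,
\begin{equation}\label{XY}
X_m=(w_m-1)Y_m+w_m\,xX_{m+q},\qquad
Y_{m+p}=w_mY_m+(w_m+1)\,xX_{m+q}.
\end{equation}
In particular $X_m=xX_{m+q}$ for $m<0$. Together with \eqref{hdef}, this yields
\begin{equation}\label{out}
X_m(k)=h_{m+qk}\qquad(m<q,\ k\ge0).
\end{equation}
If $k\ge0$ and $m+qk<p$, then $\psi_m\equiv1+x+\dots+x^k \pmod{x^{k+1}}$ and $\psi_m+x\psi_{m+q}=2\psi_m-1$. Hence
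\begin{equation}\label{in}
Y_m\equiv1\pmod{x^{k+1}}\qquad(k\ge0,\ m+qk<p).
\end{equation}

\textit{Step 2: paths.} Take the square board $1\le i,j\le n$. Form a digraph whose vertices are the midpoints of the sides of the cells. A cell of level $m$ carries four arcs, with weights
\[
\text{left}\to\text{right}:w_m,\quad \text{top}\to\text{bottom}:w_m,\quad
\text{left}\to\text{bottom}:w_m-1,\quad \text{top}\to\text{right}:w_m+1.
\]
Fix a row $j_0$. Label the left, right, bottom and top sides of a cell of level $m$ in row $j_0+k$ by
\[
Y_m(k),\quad Y_{m+p}(k),\quad X_m(k),\quad X_{m+q}(k-1),
\]
respectively. Adjacent cells give the same label to their common side. The labels on the top boundary are $0$. By \eqref{in}, those on the left boundary are $1$ in row $j_0$ and $0$ elsewhere. By \eqref{XY}, each label is therefore the total weight of the paths to that side from the left end of row $j_0$. By \eqref{out}, the label at the bottom of column $i$ is $h_{n-pi-qj_0}$.

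\textit{Step 3: summation.} It follows that the sum of all minors is the signed weight of all vertex-disjoint families of paths from the left boundary to the bottom boundary. Two paths form an inversion exactly when they cross an odd number of times. So the sign is accounted for by a factor $-1$ at each crossing.

Group the families according to the set of sides they occupy. A cell with all four sides occupied can be traversed in two ways, which together contribute $(w_m-1)(w_m+1)-w_m^2=-1$. We obtain a sum over all sets of sides avoiding the top and right boundaries. The summand is the product over the cells of the following factors, indexed by the occupied sides:
\[
\begin{array}{c|cccc}
 &\text{neither}&\text{left}&\text{bottom}&\text{left and bottom}\\\hline
\text{neither}&1&0&0&w_m-1\\
\text{right}&0&w_m&0&0\\
\text{top}&0&0&w_m&0\\
\text{right and top}&w_m+1&0&0&-1
\end{array}
\]
Every row of this table has sum $w_m$. Remove the cells one at a time, row by row from the bottom, and from left to right in each row. When a cell is removed, its left and bottom sides belong to no other remaining cell. Summing over their states gives the factor $w_m$, whatever the states of its other two sides. The total is thus the product of $w_m$ over all cells. This is $\Pi_n$, because $w_m=1$ for $m<0$.
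\end{proof}

\subsection{B\"acklund transformation}

From now on the weights are those of \eqref{weights}, for all $m\ge0$. The recurrence \eqref{GR} is a reduction of Miwa's discrete BKP equation, whose linear problem consists of three discrete Moutard equations \cite{NS}. That linear problem was used in \cite{FH} to find a Lax pair for Somos-6. Equation \eqref{lin} and the two equations below are a rescaled reduction of it. We check directly the compatibility that we need.

\begin{lemma}\label{BT}
For every solution $\psi$ of \eqref{lin} there is a solution $\phi$ of \eqref{lin} such that, for all $m\ge0$,
\begin{align*}
B_m&:=\psi_{m+p+r}-u_m(\mu\psi_{m+r}+\phi_{m+p})-\nu\phi_m=0,\\
C_m&:=\phi_m-v_m(\psi_{m+r}+\nu x\phi_{m+q})-\mu x\psi_{m+q+r}=0.
\end{align*}
\end{lemma}

\begin{proof}
Let $A_m(\psi)=\psi_{m+p}-w_m(\psi_m+x\psi_{m+p+q})-\mu\nu x\psi_{m+q}$, so that \eqref{lin} reads $A_m(\psi)=0$. By \eqref{weights},
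\[
\rho_m:=\frac{\gamma S_{m+r}S_{m+p+q}}{S_mS_{m+N}}=u_mv_{m+p}=v_mu_{m+q}.
\]
The recurrence \eqref{GR} says that
\[
1-\rho_m=\frac{\alpha S_{m+p}S_{m+q+r}+\beta S_{m+q}S_{m+p+r}}{S_mS_{m+N}},
\]
which is nonzero. Multiplying by $w_{m+r}$ and by $w_m$ gives
\[
(1-\rho_m)w_{m+r}=\mu u_m+\nu v_m,\qquad (1-\rho_m)w_m=\mu u_{m+q}+\nu v_{m+p}.
\]
Expanding and using these relations, we find for any two sequences $\psi,\phi$ that
\begin{align}
B_m-\nu v_m\,xB_{m+q}+\nu C_m+u_mC_{m+p}&=(1-\rho_m)A_{m+r}(\psi),\label{id1}\\
C_{m+p}-\mu u_{m+q}C_m+v_{m+p}B_m+\mu xB_{m+q}&=(1-\rho_m)A_m(\phi).\label{id2}
\end{align}
Now let $\psi$ solve \eqref{lin}. The equations $C_m=0$ define all $\phi_m(k)$ by induction on $k$. By \eqref{id1}, $B_m=\nu v_mxB_{m+q}$ for all $m\ge0$. Thus $B_m$ is divisible by every power of $x$, and so is zero. Then \eqref{id2} gives $A_m(\phi)=0$.
\end{proof}

\section{Determinant and Pfaffian solutions and the Laurent property}

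The fundamental solution is defined in terms of the entire sequence $(S_n)$. The B\"acklund transformation lets us compute its first $N$ components from the initial values alone.

\begin{lemma}\label{close}
The series $\psi_0,\dots,\psi_{N-1}$ defined by \eqref{rec} are the first $N$ components of the fundamental solution of \eqref{lin}. Furthermore, $S_n=M_n\Pi_n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $\psi$ be the fundamental solution, let $\phi$ be given by Lemma \ref{BT}, and let $z_m=\phi_m-\varepsilon x\phi_{m+q}$, $0\le m<p$, be the boundary data of $\phi$. Then \eqref{ra} and \eqref{rb} hold by definition, \eqref{rc} is $C_m=0$, \eqref{rd} is $B_m=0$, and \eqref{re} is Lemma \ref{super}. Since \eqref{rec} has only one solution, the first assertion follows.

We have $\Pi_n=1$ for $n<p+q$. Inclusion--exclusion on the index sets gives $\Pi_n\Pi_{n+p+q}=w_n\Pi_{n+p}\Pi_{n+q}$. Hence $M_n\Pi_n$ and $S_n$ both satisfy $T_nT_{n+p+q}=\kappa w_nT_{n+p}T_{n+q}$, with the same $p+q$ initial values.
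\end{proof}

\subsection{On the three-term recurrences}

\begin{proof}[Proof of Theorem \ref{thm3}]
The formula for $S_n$ follows from Lemmas \ref{det} and \ref{close}, after reversing the order of the rows and of the columns. To prove positivity, we realize \eqref{rec} by a planar network. Recall that here $\mu=\alpha$ and $\nu=\varepsilon=0$.

\textit{Step 1: the network.} Fix $l\ge0$. The vertices are the points $(a,b)\in\mathbb Z^2$ whose \emph{height} $l+pa+qb$ is nonnegative. Write the height of a vertex $P$ as $cN+m$ with $0\le m<N$. Vertices of height less than $p$ are \emph{sources}, and have no incoming arcs. Every other vertex $P$ has two incoming arcs:
\[
\begin{array}{c|cc|cc}
\text{condition on }P&\text{from}&\text{weight}&\text{from}&\text{weight}\\\hline
p\le m<p+r&P-(1,0)&w_{m-p}&P+(0,1)&xw_{m-p}\\
p+r\le m<N&P-(1,0)&\alpha u_{m-p-r}&P+(1,1)&u_{m-p-r}\\
m<p,\ c\ge1&P-(1,0)&x\alpha&P-(1,1)&v_m
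\end{array}
\]
A diagonal arc in the second row goes from residue $m-r\ge p$ to residue $m\ge p+r$. One in the third row goes from residue $m+r<p+r$ to residue $m<p$. So diagonal arcs of opposite directions are never consecutive, and runs of diagonal arcs have length less than $N$. All other arcs increase $a-b$. Hence the network is acyclic.

The nonnegative integer $m+cr$ is unchanged along diagonal arcs. It decreases by $q$ along arcs carrying $x$, and increases by $p$ along the remaining arcs. So only finitely many paths have a given endpoint and a given degree in $x$. This degree equals the decrease of $b-c$ along the path.

\textit{Step 2: path sums.} For $0\le m<N$, let $\tilde\psi_m$ and $\tilde\phi_m$ be the total weights of all paths from sources to a given vertex of height $m$ and $N+m$, respectively. The arcs are specified by heights alone, so these series can be defined, for every such $m$, as sums over sequences of heights and steps. Put $\tilde z_m=\tilde\phi_m$ for $m<p$. Decomposing by the last arc gives \eqref{ra}--\eqref{rd} for these series.

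Cut a path ending at height $N+m$ at its last vertex with height in $[N,N+p)$. The final part stays at heights at least $N$, and lowering its heights by $N$ turns it into an arbitrary path from a source to height $m$. If that part has degree $k$, the behaviour of $m+cr$ shows that it starts at height $N+\langle m+qk\rangle$. This gives \eqref{re}. Therefore $\tilde\psi_m=\psi_m$.

For $i,j\ge0$, let $U_j$ be the source with $b=j$, and let $V_i$ be the vertex with $a=i+1$ and height in $[p,p+q)$. If $V_i=(i+1,b)$ has height $p+s$, the paths to it from $U_j$ are exactly the paths from sources that have degree $j-b$. Their total weight at $x=1$ is
\[
\psi_{p+s}(j-b)=h_{s+q(j-b)}=h_{l+pi+qj}.
\]

\textit{Step 3: planarity.} Every arc is a side or the rising diagonal of a unit square whose lower left corner is a vertex. So the network is planar and lies in the union of these squares. The boundary of this union is a staircase through all vertices of height less than $p+q$. As each $U_j$ has $a\le0$, the staircase meets $\dots,U_1,U_0,V_0,V_1,\dots$ in this order. Hence every vertex-disjoint family from some of the $U_j$ to some of the $V_i$ preserves the order of the indices. By the Lindstr\"om--Gessel--Viennot lemma, each minor is a sum of products of arc weights. At $x=1$ these weights are monomials in $\alpha,\gamma,S_0^{\pm1},\dots,S_{N-1}^{\pm1}$.
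\end{proof}

For example, take $S_nS_{n+6}=S_{n+1}S_{n+5}+S_{n+3}^2$ with all initial values $1$, and $(p,q,r)=(1,2,3)$. Then $(h_m)=(1,1,1,3,6,22,50,\dots)$, and
\[
S_6=h_0h_3-h_1h_2=2,\qquad S_7=h_1h_4-h_2h_3=3,\qquad S_8=h_2h_5-h_3h_4=4.
\]

\subsection{On the four-term recurrences}

\begin{proof}[Proof of Theorem \ref{thm4}]
The first equality follows from Lemmas \ref{sum} and \ref{close}.

The second is a form of the minor summation of Okada \cite{Okada} and Stembridge \cite{Stem}. For skew-symmetric matrices $E,F$ of order $2n$, \cite[Lemma 4.2]{Stem} states that
\[
\Pf(E+F)=\sum_Q(-1)^{\sigma(Q)-|Q|/2}\Pf(E_Q)\Pf(F_{Q^c}).
\]
Here $Q$ runs over the subsets of $\{1,\dots,2n\}$ of even size, $\sigma(Q)$ is the sum of its elements, and subscripts denote principal submatrices.

Let $F$ have all entries above the diagonal equal to $1$, so that $\Pf(F_{Q^c})=1$. Put $E=P_n-F$ and $H=(h_{n-pi-qj})_{1\le i,j\le n}$. Only sets $Q=I\cup J^*$ with $|I|=|J|$ contribute. Since the starred indices are in reverse order, $\Pf(E_Q)=(-1)^{\sigma(I)+\sigma(J)}\det H_{I,J}$. The index $j^*$ is in position $2n+1-j$, so $\sigma(Q)-|Q|/2\equiv\sigma(I)+\sigma(J)\pmod2$. The signs cancel, and $\Pf(P_n)=\Sigma(H)$.
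\end{proof}

\begin{corollary}[Fomin and Zelevinsky \cite{FZ}]\label{laurent}
Every $S_n$ lies in $\mathbb Z[\alpha,\beta,\gamma,S_0^{\pm1},\dots,S_{N-1}^{\pm1}]$.
\end{corollary}

\begin{proof}
Let $R$ be the ring obtained from this one by inverting $\alpha\beta\gamma$. Theorem \ref{thm4} gives $S_n\in R+\kappa R$. The fraction field of $R$ contains $S_n$ but not $\kappa$, so $S_n\in R$. By induction using \eqref{GR}, each $S_n$ specializes at $\alpha=0$ to a nonzero subtraction-free expression. Hence no negative power of $\alpha$ occurs. The same argument applies to $\beta$ and $\gamma$.
\end{proof}

\noindent\textbf{Remark:} In both theorems the series $\sum h_mx^m$ is algebraic, as in \cite{CHX}. To see this, split each series in \eqref{order} into $p$ parts according to the exponent of $x$ modulo $p$. Then \eqref{rec} becomes a square polynomial system for these parts. In the order \eqref{order}, its Jacobian matrix is unitriangular modulo $x$. The solution is therefore a nonsingular point of the system, and so is algebraic.

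\subsection{On the Somos-6 and Somos-7 recurrences}

For $(p,q)=(1,2)$, with $r=3$ for Somos-6 and $r=4$ for Somos-7, there is one auxiliary series $z$, and $\phi_m=z\psi_m$. The recursion \eqref{rec} becomes
\begin{align*}
\psi_0&=1+x\psi_2,\\
\psi_{m+1}&=w_m(\psi_m+x\psi_{m+3})-x\psi_{m+2}&&(0\le m<r),\\
z&=v_0\psi_r+\mu x\psi_{r+2}+(\nu v_0-1)xz\psi_2,\\
\psi_{m+r+1}&=u_m(\mu\psi_{m+r}+z\psi_{m+1})+\nu z\psi_m&&(m=0,1).
\end{align*}
For the classical Somos-6 sequence, all parameters and initial values are $1$. Choosing $\kappa=-\ii$ gives
\[
(h_0,\dots,h_5)=(-1+\ii,\ -1-\ii,\ 5-3\ii,\ 1+9\ii,\ -17-21\ii,\ 97-9\ii).
\]
For $n=6$, after transposing and discarding zero rows and columns, the sum of minors is
\[
\Sigma\begin{pmatrix}h_3&h_2&h_1&h_0\\h_1&h_0&0&0\end{pmatrix}=1+(2+6\ii)+(-6-6\ii)=-3.
\]
For $n=3,\dots,8$ the sums are $\ii,-1,1,-3,5\ii,9$, and the factors $M_n$ are $-\ii,-1,1,-1,-\ii,1$. Their products are the Somos-6 numbers $1,1,1,3,5,9$.

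\section{Nonexistence of single Hankel determinant solutions}

The proof of Theorem \ref{thmno} uses a solution that vanishes at two prescribed indices and nowhere else. We find it among Hirota's two-soliton solutions \cite{Hirota}. By Corollary \ref{laurent}, all $S_m$ lie in $\mathcal R$.

\begin{lemma}\label{soliton}
In the four-term case, let $p,q,r$ be distinct, $n\ge N$ and $d\ge1$. There is a ring homomorphism $\pi:\mathcal R\to\mathbb C[[\tau]]$ such that $\pi(S_n)=0$, $\pi(S_{n+d})$ has order exactly one, and $\pi(S_m)$ is a unit for every other $m\ge0$.
\end{lemma}

\begin{proof}
\textit{Step 1: parameters.} Choose algebraically independent real numbers $\xi,\eta,\theta$ with $1<\xi<\eta<\xi^2$. The four binomials in
\[
D(\lambda)=e(1+\lambda^N)-\alpha_0(\lambda^p+\lambda^{N-p})-\beta_0(\lambda^q+\lambda^{N-q})-\gamma_0(\lambda^r+\lambda^{N-r})
\]
are linearly independent. So there is a nonzero real polynomial of this form with $D(1)=D(\xi)=D(\eta)=0$. As $D$ is palindromic, it has the six positive roots $1,1,\xi^{\pm1},\eta^{\pm1}$. Its coefficients have at most six sign changes, and at most four if $e=0$. By Descartes' rule of signs we may take $e=1$, and these are all the positive roots, counted with multiplicity. Thus $D>0$ on $(1,\xi)$ and on $(\eta,\infty)$. It follows that
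\[
K:=-\xi^N\frac{D(\eta/\xi)}{D(\xi\eta)}<0.
\]

Put $\bar\alpha=\alpha_0\theta^{2p(N-p)}$, $\bar\beta=\beta_0\theta^{2q(N-q)}$ and $\bar\gamma=\gamma_0\theta^{2r(N-r)}$. The relation $\alpha_0+\beta_0+\gamma_0=1$ shows that $\theta$ is algebraic over $\mathbb Q(\bar\alpha,\bar\beta,\bar\gamma)$. Then so are the roots $\xi,\eta$ of $D$. Hence $\bar\alpha,\bar\beta,\bar\gamma$ are algebraically independent, and we may embed $\mathbb K$ in $\mathbb C$ by sending $\alpha,\beta,\gamma$ to them.

\textit{Step 2: a family of solutions.} For indeterminates $y,s$, let
\[
T_m=(1+Ky)(1+y\xi^{m-n})-s\,\eta^{m-n}(1+Ky\xi^{m-n})=\sum_{\lambda\in\{1,\xi,\eta,\xi\eta\}}c_\lambda\lambda^{m-n}.
\]
Substitute $T$ in \eqref{GR} at index $m$, with parameters $\alpha_0,\beta_0,\gamma_0$. The difference of the two sides is
\[
\frac12\sum_{\lambda,\lambda'}c_\lambda c_{\lambda'}(\lambda\lambda')^{m-n}\lambda^ND(\lambda'/\lambda)
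=(\xi\eta)^{m-n}\bigl(c_1c_{\xi\eta}D(\xi\eta)+c_\xi c_\eta\,\xi^ND(\eta/\xi)\bigr).
\]
This vanishes, since $c_1c_{\xi\eta}=Kc_\xi c_\eta$. Consequently the nonzero polynomials $\theta^{m^2}T_m\in\mathbb C[y,s]$ satisfy \eqref{GR} with parameters $\bar\alpha,\bar\beta,\bar\gamma$. So substituting the first $N$ of them in the Laurent polynomial $S_m$ gives $\theta^{m^2}T_m$.

\textit{Step 3: the zeros.} Set $s=1+y$. Then $T_n=0$, and $T_{n+d}$ is a quadratic in $y$ with constant term $1-\eta^d$ and leading coefficient $K\xi^d(1-\eta^d)$. These have opposite signs, so it has a simple negative root $y_0$.

At $y=y_0$ we have $c_1>0$, and $c_{\xi\eta}=Ky_0c_\eta$ with $Ky_0>0$. So the sequence $c_1,c_\xi,c_\eta,c_{\xi\eta}$ has at most two sign changes. By Descartes' rule for exponential sums, $T_m$ vanishes for at most two real values of $m$. These are $n$ and $n+d$. In particular, $T_0,\dots,T_{N-1}$ are nonzero at $y_0$. We may therefore put $y=y_0+\tau$ and define $\pi(S_m)=\theta^{m^2}T_m$ for $0\le m<N$. By Step 2, this equality then holds for all $m\ge0$.
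\end{proof}

\begin{proof}[Proof of Theorem \ref{thmno}]
(i) Let $\Delta_{t-1},\Delta_t,\Delta_{t+1}$ be consecutive leading principal minors of a symmetric matrix over $\mathcal R$. Jacobi's identity for the last two rows and columns of the largest one gives
\[
\Delta_{t+1}\Delta_{t-1}=\Delta_tf-g^2
\]
for certain minors $f,g\in\mathcal R$. Suppose the three minors are unit multiples of $S_{n-d},S_n,S_{n+d}$, and apply $\pi$. The left side has order one, whereas the right side is $-\pi(g)^2$. This is impossible.

(ii) Suppose such a representation exists, and put $\Delta_t^{(l)}=\det(g_{l+ai+bj})_{0\le i,j\le t-1}$. Jacobi's identity for the first and last rows and columns gives
\[
\Delta_{t+1}^{(0)}\Delta_{t-1}^{(a+b)}=\Delta_t^{(0)}\Delta_t^{(a+b)}-\Delta_t^{(a)}\Delta_t^{(b)}.
\]
Take $t$ large, $d=a+b$ and $n=n_0+td$. The identity shows that $S_{n+a}S_{n+b}$ lies in the ideal generated by $S_n$ and $S_{n+d}$. But $\pi$ maps this ideal into $\tau\mathbb C[[\tau]]$, and maps $S_{n+a}S_{n+b}$ to a unit.
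\end{proof}

\section{Conclusion and discussions}

Every Gale--Robinson recurrence is solved by the minors of a generalized Hankel matrix, whose entries come from the convolution recursion \eqref{rec}. One minor suffices for three terms. For four distinct terms and generic parameters, no single Hankel determinant with Laurent entries works, and the sum of all minors takes its place.

Determinant formulae for the octahedron recurrence with general initial data were given in \cite{DF}. What the reduction to \eqref{GR} adds is that the B\"acklund transformation maps the linear equation \eqref{lin} to itself. This closes an infinite linear system into the finite quadratic system \eqref{rec}, so that a single algebraic sequence $(h_m)$ serves for all $n$.

Three questions are not settled here. The positivity of the Laurent coefficients in the four-term case, known from \cite{CS}, is not visible in Theorem \ref{thm4}. Theorem \ref{thmno} does not determine the special parameter values at which a Hankel determinant solution exists. Finally, we have not classified the three-term recurrences that have an ordinary Hankel determinant solution; Theorem \ref{thm3} supplies one whenever the recurrence can be written with $p=q$.

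\end{document}
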